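\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}

\title{The $C^1$ closing lemma is false for reversible flows and diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of closing orbits within the class of systems reversed
by a given involution. We prove that Pugh's closing lemma for non-wandering
points and Hayashi's connecting lemma both fail in this class, already in the
$C^1$ topology. Counterexamples exist on every closed $n$-manifold, for every
involution whose fixed set has a component of dimension $k$, where
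$1\le k\le n-2$ for flows and $2\le k\le n-2$ for diffeomorphisms. They persist
in families with $n-k-1$ parameters, and they can be taken real-analytic when
the involution is.
\end{abstract}

\section{Introduction}

Reversible systems form one of the basic classes of smooth dynamics, along with
the general, the volume-preserving and the Hamiltonian ones. Let $R$ be an
\emph{involution} of a manifold $M$, that is, a diffeomorphism with
$R^2=\mathrm{Id}$. A vector field $X$ is \emph{reversible} if $R_*X=-X$, and a
diffeomorphism $f$ is \emph{reversible} if $RfR=f^{-1}$. In both cases $R$ takes
every orbit to an orbit run backwards, which we call its \emph{mirror image}.
A set is \emph{symmetric} if it is invariant under $R$. Much of the classical
theory has a reversible counterpart, for instance the generic theory of
symmetric periodic orbits \cite{De} and KAM theory \cite{Se}; see the survey
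\cite{LR}.

In the other three classes, the study of $C^1$-generic dynamics rests on two
perturbation results. The first is the \emph{closing lemma} of Pugh
\cite{P1,P2}: on a closed manifold, a non-wandering point (other than an
equilibrium) can be made periodic by a $C^1$-small perturbation. Recall that a
point is \emph{non-wandering} if each of its neighbourhoods meets its own image
at arbitrarily large times. Pugh and Robinson \cite{PR} extended the lemma to
volume-preserving, symplectic and Hamiltonian systems. The second is the
\emph{connecting lemma} of Hayashi \cite{Ha}, see also \cite{WX,BC}. It implies
that if $q$ is a hyperbolic equilibrium or fixed point, and
$W^s(q)\setminus\{q\}$ meets the closure of $W^u(q)$, then a $C^1$-small
perturbation creates an orbit homoclinic to $q$. The survey \cite{AZ} describes
many variants of these results. We are concerned with the following question.

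\medskip
\noindent\textbf{Reversible Closing Problem.} \emph{Can every non-wandering point
of a reversible system, other than an equilibrium, be made periodic by a
$C^1$-small reversible perturbation? Does the connecting lemma hold within the
reversible class?}
\medskip

The closest earlier result is due to Bessa and Rodrigues \cite{BR}. Using the
perturbation tools of \cite{BCR}, they give a closing lemma for almost every
point of a $C^1$-generic area-preserving reversible map of a surface. As far as
we know, the general problem has remained open. Its difficulty is easy to
locate. A reversible perturbation near a point $x$ comes with a second
perturbation near $R(x)$. If the orbit to be closed passes near both points, the
second perturbation may undo the work of the first.

We show that this difficulty cannot always be overcome: the answer to both
questions is negative.

\subsection{Symmetries and heteroclinic cycles}

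An ordinary, time-preserving symmetry can prevent closing for a well-known
reason. Its fixed set is invariant under every equivariant system, and such sets
can carry robust attracting heteroclinic cycles \cite{GH}. The fixed set of a
reversing involution is in general not invariant, so this mechanism is not
available.

We also use a heteroclinic cycle, but it is one that reversible perturbations
break easily. It belongs to the class of \emph{Bykov cycles}, or T-points
\cite{By,GS}: two saddles of different index are joined in one direction by
their one-dimensional invariant manifolds, and in the other by their invariant
hypersurfaces. Unfoldings of such cycles, including reversible ones, are studied
in \cite{LTW,KLW}. We borrow from this theory the classical observation that
orbits passing a saddle with a real leading eigenvalue come out in two thin
horns along the leading direction, so that the existence of periodic orbits is
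governed by signs; see also \cite{SSTC}. To disprove the closing lemma we need
three further things. The sign argument must hold on a whole $C^1$
neighbourhood and for any number of rounds. It must have a version for maps.
Finally, it must account for orbits that go far away from the cycle.

\subsection{The results in brief}

Our cycle has a saddle $p$ with a one-dimensional unstable manifold, and the
mirror saddle $q=R(p)$. A symmetric orbit goes from $p$ to $q$ through a point
$x\in\Fix R$. Two connections $\Delta$ and $R\Delta$ lead back from $q$ to $p$.
An orbit that follows the cycle has two signs at each passage near $x$. The
\emph{arrival sign} records the side of the leading direction from which it
approached $p$. The \emph{departure sign} records the side on which it will
leave $q$.

We place $\Delta$ so that each departure sign is opposite to the next arrival
sign. On the other hand, reversibility forces the arrival and departure signs of
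any one passage to be equal. It also forces their common value to depend only on
the system, through the direction in which the symmetric connection is split.
The two rules are incompatible, so no orbit can keep going round. The point $x$
is nevertheless non-wandering, because a single round suffices for that.

Section~\ref{se:main} contains the precise statements.
Theorems~\ref{th:flow} and~\ref{th:map} are deduced in Section~\ref{se:proof}
from seven lemmas, which are proved in Sections~\ref{se:global}
and~\ref{se:local}. Section~\ref{se:families} deals with parameter families and
analytic examples.

\section{Non-wandering points that reversible perturbations cannot close}
\label{se:main}

Throughout, $M$ is a closed $C^\infty$ manifold of dimension $n$, and $R$ is a
$C^\infty$ involution such that $\Fix R$ has a component of dimension $k$. We
write $\mathcal X^1_R(M)$ and $\mathrm{Diff}^1_R(M)$ for the spaces of reversible
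$C^1$ vector fields and diffeomorphisms, with the $C^1$ topology. The flow of
$X$ is denoted by $X^\tau$. A \emph{visit} of an orbit to a set is a moment of
time at which the orbit lies in the set. Thus a periodic orbit that meets a set
visits it infinitely often.

\begin{theorem}\label{th:flow}
Let $1\le k\le n-2$. There exist an open set $\cU\subset\mathcal X^1_R(M)$, an
open $(n-1)$-disc $\Sigma\subset M$ transverse to all $Y\in\cU$, a hyperbolic
equilibrium $q_Y$ depending continuously on $Y\in\cU$, and a continuous map
$\mu:\cU\to\R^{n-k-1}$ with the following properties.
\begin{itemize}
\item[(i)] For every $Y\in\cU$, no orbit of $Y$ visits $\Sigma$ more than three
times, and $q_Y$ has no homoclinic orbit.
\item[(ii)] If $\mu(Y)=0$, then $\Sigma$ contains a non-wandering point $x_Y$ of
$Y$. Moreover, $x_Y\ne q_Y$ and $x_Y\in W^s(q_Y)\cap\overline{W^u(q_Y)}$.
\item[(iii)] For some $\lambda_0>0$ there is a $C^\infty$ family
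$Y_\lambda\in\cU$, $\lambda\in\R^{n-k-1}$, $|\lambda|\le\lambda_0$, with
$\mu(Y_\lambda)=\lambda$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:map}
Let $2\le k\le n-2$. Then Theorem~\ref{th:flow} holds with
$\mathrm{Diff}^1_R(M)$ in place of $\mathcal X^1_R(M)$, where now $\Sigma$ is an
open subset of $M$ and $q_Y$ is a hyperbolic fixed point.
\end{theorem}

Every system with $\mu=0$ is therefore a counterexample to both the closing
lemma and the connecting lemma in the reversible class. This is so in the $C^1$
topology, and hence in all finer ones. The theorems include the classical case
$k=n/2$ for all even $n\ge4$, and three-dimensional flows reversed by an
involution with a curve of fixed points.

The counterexamples cannot be removed from parameter families.

\begin{theorem}\label{th:families}
In the setting of either theorem, every continuous family of reversible systems
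that is uniformly $C^1$-close to $(Y_\lambda)_{|\lambda|\le\lambda_0}$ contains a
system in $\cU$ with $\mu=0$. If $M$ and $R$ are real-analytic, then $\cU$
contains a real-analytic system with $\mu=0$.
\end{theorem}

\begin{remark}
The point $x_Y$ is not recurrent, and we obtain it only when $\mu(Y)=0$. Our
results do not decide whether recurrent points can be closed reversibly, or
whether periodic points are dense in the non-wandering set of a generic
reversible system. They also say nothing about the remaining values of $k$. In
particular, they do not overlap with \cite{BR}.
\end{remark}

\section{Proof of Theorems~\ref{th:flow} and~\ref{th:map}}
\label{se:proof}

The lemmas stated here are proved in Sections~\ref{se:global}
and~\ref{se:local}. We use two standard facts about a hyperbolic fixed point of a
$C^1$ diffeomorphism \cite{PM}. First, compact pieces of its invariant manifolds
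depend continuously on the diffeomorphism in the $C^1$ topology. Second, the
forward images of a disc of the unstable dimension that meets the stable
manifold transversally contain discs converging in $C^1$ to any given compact
disc of the unstable manifold (the inclination lemma). For flows we apply these
facts to the time-one map.

\subsection{Coordinates and the model cycle}

By Bochner's theorem \cite{Bo}, a point of the given component of $\Fix R$ has a
symmetric neighbourhood diffeomorphic to $\R^n$ in which $R$ is linear. We
choose coordinates $(t,w)$, $w=(\zeta,\eta,y)\in\R\times\R\times\R^{n-3}$, so that
\[
R(t,w)=(-t,\sigma w),\qquad \sigma(\zeta,\eta,y)=(\zeta,-\eta,Jy),\qquad
J=\operatorname{diag}(I_{k-1},-I_{n-k-2}).
\]
Here $t$ is a space coordinate; time is always denoted by $\tau$. We write
$\zeta(w)$ and $\eta(w)$ for the first two components of a vector $w$. Put
\[
e=(1,1,0),\qquad E=\{w:\zeta(w)=0\},\qquad F=\{w:\sigma w=-w\}\cong\R^{n-k-1}.
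\]
Let $A$ be the linear map with $Ae=e$ and $A|_E=2\,\mathrm{Id}$.

Fix a smooth even function $b$, positive on $(-10,10)$, with $b(t)=1$ for
$|t|\le7$ and $b(t)=10-|t|$ for $|t|\ge9$. Fix a smooth $\beta:\R\to[0,1]$ with
$\beta(t)=1$ for $t\le-8$ and $\beta(t)=0$ for $t\ge-7$. The vector field
\begin{equation}\label{eq:model}
X_*:\qquad \dot t=b(t),\qquad
\dot w=\bigl(\beta(-t)\,\sigma A\sigma-\beta(t)A\bigr)w
\end{equation}
is reversible. It has two hyperbolic saddles, $p=(-10,0)$ and $q=R(p)$, joined by
the symmetric orbit $\Gamma=\{|t|<10,\ w=0\}$. The stable manifold of $p$ is
$\{t=-10\}$, and its leading direction is $e$. Let $S_*$ be the union of $\Gamma$,
the segment $\{(-10,se):|s|\le1\}$ and the mirror image of this segment.

We look for a reversible $C^\infty$ vector field $X$ on $M$ satisfying the
following conditions.
\begin{itemize}
\item[\textsf{[A]}] $X=X_*$ in a neighbourhood of $S_*$.
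\item[\textsf{[B]}] For some orthogonal map $P:E\to E$ and all small
$(h,\xi)\in\R\times E$,
\begin{equation}\label{eq:global}
X^5\bigl(R(-10+h,\ e+\xi)\bigr)=(-10+h+|\xi|^2,\ -e+P\xi).
\end{equation}
The arc $\gamma=\{X^\tau R(-10,e):0\le\tau\le5\}$ is disjoint from $R\gamma$ and
meets $S_*$ only at its ends.
\end{itemize}
Denote by $\Delta$ the orbit containing $\gamma$. It leaves $q$ along $+\sigma e$
and reaches $p$ along $-e$. Its mirror image $R\Delta$ leaves $q$ along
$-\sigma e$ and reaches $p$ along $+e$. The cycle is
\[
S=S_*\cup\gamma\cup R\gamma=\{p,q\}\cup\Gamma\cup\Delta\cup R\Delta .
\]

\begin{lemma}[Realisation of the cycle]\label{lm:real}
There is a reversible $C^\infty$ vector field on $M$ satisfying \textsf{[A]} and
\textsf{[B]}.
\end{lemma}

A \emph{broken trajectory} is a curve, defined for all $\tau\in\R$, which follows
$X$ except that, whenever it reaches $\{t=0\}$ near $\Gamma$, it jumps from
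$(0,w)$ to $(0,w+d)$. The vector $d$ may vary from one jump to the next, but it
must satisfy
\begin{equation}\label{eq:jump}
\zeta(d)=0,\qquad \eta(d)\le0 .
\end{equation}
True orbits are the case $d=0$. Non-zero jumps are needed only for
Theorem~\ref{th:map}.

\begin{lemma}[Isolation of the cycle]\label{lm:isol}
If $X$ satisfies \textsf{[A]} and \textsf{[B]}, then $S$ has a compact symmetric
neighbourhood $N$ such that every broken trajectory contained in $N$ is a true
orbit and lies in $S$.
\end{lemma}

Next we must exclude returns that leave $N$. A \emph{$\delta$-pseudo-orbit} of a
map $g$ is a sequence $(z_j)$ with $\operatorname{dist}(g(z_j),z_{j+1})<\delta$.
Call a compact invariant set \emph{chain-convex} for $g$ if for each of its
neighbourhoods $O$ there is $\delta>0$ such that every finite
$\delta$-pseudo-orbit with both ends $\delta$-close to the set lies in $O$. Our
last condition is the following.
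\begin{itemize}
\item[\textsf{[C]}] $S$ is chain-convex for $X^1$.
\end{itemize}

\begin{lemma}[Trapping lemma]\label{lm:trap}
Let $X$ be any reversible $C^\infty$ vector field on $M$. Let $N$ be a compact
symmetric set whose maximal invariant subset $S$ lies in $\operatorname{int}N$.
Then there is a reversible $C^\infty$ vector field $\tilde X$, equal to $X$ near
$S$, such that $S$ is chain-convex for $\tilde X^1$.
\end{lemma}

By Lemmas~\ref{lm:real}--\ref{lm:trap} we can fix $X$ satisfying
\textsf{[A]}--\textsf{[C]}. We also fix $r\in(0,1/10)$ so small that the cylinder
$\{|t|\le10+4r,\ |w|\le4r\}$ misses $\gamma\cup R\gamma$ and that $X=X_*$ on it.

\subsection{Construction of the diffeomorphism}

Choose a smooth even function $\rho\ge0$, supported in $(-1,1)$, with
$\sum_{j\in\Z}\rho(t+j)=1$. Choose a smooth radial function $\chi(w)$ equal to $1$
for $|w|\le2r$ and to $0$ for $|w|\ge3r$.

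For Theorem~\ref{th:map} we modify $X^1$ so that only one orbit of the connection
from $p$ to $q$ survives. Since $k\ge2$, the coordinate $y_1$ exists and is
preserved by $\sigma$. Let $e_y$ and $e_\eta$ be the unit vectors along the
$y_1$- and $\eta$-axes. For small $\varepsilon\ge0$ and $\lambda\in F$ put
\begin{align}
D(t)&=\varepsilon\sin(2\pi t)\,e_y-\varepsilon(1-\cos2\pi t)\,e_\eta,
\label{eq:D}\\
H_\lambda(t,w)&=\bigl(t,\ w+\tfrac12\chi(w)\rho(t)(D(t)+\lambda)\bigr).\notag
\end{align}
Extend $H_\lambda$ by the identity to a diffeomorphism of $M$, and define
\[
f=(RH_0^{-1}R)\circ X^1\circ H_0 .
\]
This map is reversible, and $f=X^1$ when $\varepsilon=0$.

\begin{lemma}[The model map]\label{lm:map}
The following holds for all small $\varepsilon\ge0$.
\begin{itemize}
\item[(a)] For $-10-r\le t\le6$ and $|w|\le r$,
\begin{equation}\label{eq:f}
f(t,w)=\bigl(\varphi(t),\ \exp(-\omega(t)A)\,w+m(t)\bigr),
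\end{equation}
where $\varphi$ is the time-one map of $\dot t=b(t)$, the function $m$ is smooth,
$0\le\omega\le1$, and $\omega(t)=1$ for $t\le-9.9$. The manifold $W^u(p)$ contains
a graph $w=a(t)$ over $[-10-4r,6]$, with $a=O(\varepsilon)$, $a(t)=0$ for
$t\le-1$, and
\begin{equation}\label{eq:split}
a(t)-\sigma a(-t)=D(t)\qquad(|t|\le6).
\end{equation}
In particular, $x=(0,a(0))$ lies in $\Fix R$.
\item[(b)] If $\varepsilon>0$, the set
$S_f=\{p,q\}\cup\{f^j(x):j\in\Z\}\cup\Delta\cup R\Delta$ is chain-convex for $f$.
\end{itemize}
\end{lemma}

\subsection{Types of points and the Sign Lemma}

From now on we treat both theorems together.
\begin{itemize}
\item \emph{For flows} we take $\varepsilon=0$ and put $S_f=S$ and
$\Pi=\{t=0,\ |w|<r\}$. A \emph{nearby system} is a field $Y\in\mathcal X^1_R(M)$
close to $X$, and $g$ denotes its time-one map.
\item \emph{For maps} we fix a small $\varepsilon>0$ and put
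$\Pi=\{|t|<t_0,\ |w|<r\}$. Here $t_0\in(0,1/4)$ is such that
$|D'(t)-D'(0)|\le|D'(0)|/4$ for $|t|\le t_0$. A \emph{nearby system} is a map
$g\in\mathrm{Diff}^1_R(M)$ close to $f$.
\end{itemize}
In both cases $g$ is reversible and $C^1$-close to $f$, the set $\Pi$ is
symmetric, and $S_f\cap\overline\Pi=\{x\}$.

Let $p_g$ and $q_g=R(p_g)$ be the continuations of the saddles. The curve
$W^u(p_g)$ contains a graph $w=a_g(t)$ over $[-10-3r,5]$, passing through $p_g$,
with $a_g$ close to $a$ in $C^1$. The part of this graph over $[-10-r,2]$ is mapped
by $g$ into the graph. Define
\begin{equation}\label{eq:mu}
\mu(g)=a_g(0)-\sigma a_g(0)\in F .
\end{equation}
This splitting parameter depends continuously on the system.

On the cylinder $B=\{-10-r\le t\le2,\ |w|\le r\}$ we measure the deviation from the
unstable manifold by
\[
v(t,w)=w-a_g(t).
\]
With $\alpha=1/10$, consider the two disjoint cones
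\[
\cC^\pm=\{se+\xi:\ \pm s>0,\ \xi\in E,\ |\xi|\le\alpha|s|\}.
\]
The segments $I^\pm=\{(-10,\pm se):r/10\le s\le r/2\}$ lie in the interior of $B$,
with $I^-\subset\Delta$ and $I^+\subset R\Delta$. Let $V^\pm\subset B$ be
neighbourhoods of $I^\pm$. We say that $z\in B$ has \emph{type $\pm$} if, for some
$l\ge0$, the points $z,g^{-1}(z),\dots,g^{-l}(z)$ lie in $B$ and
$g^{-l}(z)\in V^\pm$. We say that $z$ has \emph{type $0$} if its backward iterates
all lie in $B$ and converge to $p_g$. The arrival and departure signs of the
Introduction are the types of $z$ and $R(z)$.

\begin{lemma}[Cones]\label{lm:cones}
If $V^\pm$ are small enough, then for every nearby system $v(z)\in\cC^\pm$ when $z$
has type $\pm$, and $v(z)=0$ when $z$ has type $0$.
\end{lemma}

We fix such $V^\pm$.

\begin{lemma}[Rounds]\label{lm:rounds}
There is an open neighbourhood $O'$ of $S_f$ such that the following holds for
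every nearby system.
\begin{itemize}
\item[(a)] Let $z,z'$ be the points of two successive visits to $\Pi$ of an orbit
segment with both ends in $O'$. Then one of the points $R(z)$, $z'$ has type $+$
and the other has type $-$.
\item[(b)] Every orbit homoclinic to $q_g$ contains a point $z\in\Pi$ of type $+$ or
$-$ such that $R(z)$ has type $0$.
\end{itemize}
\end{lemma}

The obstruction to closing is contained in the next statement.

\begin{lemma}[Sign Lemma]\label{lm:sign}
Consider a nearby system and a point $z\in\Pi$. Suppose that $v(z)$ and $v(Rz)$
belong to $\cC^+\cup\cC^-\cup\{0\}$ and are not both zero. Then either both lie in
$\cC^+$ and $\eta(\mu(g))<0$, or both lie in $\cC^-$ and $\eta(\mu(g))>0$.
\end{lemma}

\subsection{Completion of the proof}

Let $\Sigma\subset\Pi\cap O'$ be a small ball about $x$, open in $\Pi$. Let $\cU_0$
be an open neighbourhood of $X$ (respectively, of $f$) on which
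Lemmas~\ref{lm:cones}--\ref{lm:sign} hold and $x_g=(0,a_g(0))$ lies in $\Sigma$. For
flows we also require transversality to $\Sigma$. Let $\cU\subset\cU_0$ consist of
the systems for which $W^u(q_g)$ and $W^s(p_g)$ have a point of transverse
intersection. This set is open.

\smallskip\noindent\emph{Property (i).} Suppose that an orbit visits $\Sigma$ four
times. The segment between the first and the last of these visits has its ends in
$O'$, and it makes at least four successive visits $z_1,z_2,z_3,z_4$ to $\Pi$. By
Lemma~\ref{lm:rounds}(a), each of the points $z_2$, $Rz_2$, $z_3$, $Rz_3$ has type
$+$ or $-$. By Lemma~\ref{lm:cones}, the Sign Lemma applies at $z_2$ and at $z_3$.
Hence $v(Rz_2)$ and $v(z_3)$ lie in the same cone, namely the one selected by
$\eta(\mu(g))$. But $Rz_2$ and $z_3$ have opposite types, a contradiction.

If $q_g$ had a homoclinic orbit, Lemmas~\ref{lm:rounds}(b) and~\ref{lm:cones} would
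give $z\in\Pi$ with $v(z)\in\cC^+\cup\cC^-$ and $v(Rz)=0$. The Sign Lemma excludes
this too.

\smallskip\noindent\emph{Property (ii).} If $\mu(g)=0$, then
$x_g\in W^u(p_g)\cap\Fix R$, and so $x_g\in W^s(q_g)$. Take an arbitrarily small
$(n-1)$-disc through $x_g$ transverse to the curve $W^s(q_g)$. By the inclination
lemma its forward images accumulate on $W^u(q_g)$ in $C^1$. One of them therefore
contains an arc crossing $W^s(p_g)$ transversally. The forward images of this arc
accumulate on $W^u(p_g)$, and in particular on $x_g$. Thus $x_g$ is non-wandering.
The manifold $W^u(q_g)$ itself contains an arc crossing $W^s(p_g)$ transversally, so
$x_g\in\overline{W^u(q_g)}$.

\smallskip\noindent\emph{Property (iii).} We first unfold the tangency along
$\Delta$. The map $(\tau,h,\xi)\mapsto X^\tau R(-10+h,e+\xi)$ gives flow-box
coordinates near $\gamma$. In them we add to $X$ the field
$-\nu\rho_1(\tau)\chi_1(h,\xi)\,\partial_h$. Here $\rho_1$ is supported in $(2,3)$ and
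has integral $1$, and $\chi_1$ has small support and equals $1$ near $0$. We make
the mirror change near $R\gamma$, and call the resulting reversible field $X_\nu$.

For small $\nu>0$, the expression $h+|\xi|^2$ in \eqref{eq:global} becomes
$h+|\xi|^2-\nu$. The manifold $W^u(q)$ corresponds to $h=0$, and $W^s(p)$ to
$h+|\xi|^2-\nu=0$. Since $\dim E\ge1$, they meet transversally where $|\xi|^2=\nu$.
The orbits involved stay close to $\Delta$, and so they avoid the support of
$\rho(t)\chi(w)$. Now put
\[
Y_\lambda=X_\nu+\rho(t)\chi(w)\,(0,\lambda)\quad\text{for flows},\qquad
Y_\lambda=(RH_\lambda^{-1}R)\circ X_\nu^1\circ H_\lambda\quad\text{for maps},
\]
where $\lambda\in F$. These systems are reversible. For a fixed small $\nu>0$ and
all small $\lambda$ they belong to $\cU$.

For flows, $a_g(0)=\lambda\int_{-\infty}^0\rho=\lambda/2$, and so $\mu=\lambda$. For
maps, the computation of \eqref{eq:split} in Section~\ref{ss:map} applies with
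$D+\lambda$ in place of $D$, and gives $\mu=D(0)+\lambda=\lambda$. This proves
Theorems~\ref{th:flow} and~\ref{th:map}. \qed

\section{On parameter families and analytic examples. Proof of
Theorem~\ref{th:families}}
\label{se:families}

Let $(Y'_\lambda)$ be a continuous family close to $(Y_\lambda)$. By compactness of
the parameter ball, $Y'_\lambda\in\cU$ and $|\lambda-\mu(Y'_\lambda)|\le\lambda_0$ for
all $|\lambda|\le\lambda_0$. By Brouwer's theorem the map
$\lambda\mapsto\lambda-\mu(Y'_\lambda)$ has a fixed point, and there
$\mu(Y'_\lambda)=0$. When $k=n-2$ one parameter is enough. This includes
three-dimensional flows with $k=1$, and four-dimensional flows and maps with $k=2$.

Now let $M$ and $R$ be analytic. It suffices to approximate $(Y_\lambda)$ by a
continuous family of analytic reversible systems. We use the fact that smooth maps
between analytic manifolds, and smooth vector fields, can be approximated in $C^1$
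on compact sets by analytic ones \cite[Chapter~2]{Hi}.

For flows, approximate $Y_\lambda$ by an analytic family $\hat Y_\lambda$ and take
$Y'_\lambda=(\hat Y_\lambda-R_*\hat Y_\lambda)/2$. For maps, reversibility of $X_\nu$
gives
\[
Y_\lambda=RK_\lambda^{-1}RK_\lambda,\qquad K_\lambda=X_\nu^{1/2}\circ H_\lambda .
\]
Every map of the form $RK^{-1}RK$ is reversible. So we may replace $K_\lambda$ by a
$C^1$-close analytic family of diffeomorphisms. \qed

\section{Construction and isolation of the cycle. Proofs of
Lemmas~\ref{lm:real}--\ref{lm:map}}
\label{se:global}

\subsection{Proof of Lemma~\ref{lm:real}}

The open cylinder $Z=\{|t|<13,\ |w|<3\}$ contains $S_*$. For small $(h,\xi)$ define
\begin{align*}
\Psi_0(\tau,h,\xi)&=X_*^\tau R(-10+h,\ e+\xi), && -1\le\tau\le2,\\
\Psi_1(\tau,h,\xi)&=X_*^{\tau-5}(-10+h+|\xi|^2,\ -e+P\xi), && 3\le\tau\le6 .
\end{align*}
Both maps are local diffeomorphisms. Since $\dim E\ge1$, we can choose $P$ so that
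they induce the same orientation.

Their cores, given by $(h,\xi)=0$, are the segments $(10,\exp(\tau)\sigma e)$ and
$(-10,-\exp(5-\tau)e)$. These two segments and their mirror images are pairwise
disjoint. They lie outside $\overline Z$ for $\tau\in[1,2]$ and $\tau\in[3,4]$,
respectively. The set $\R^n\setminus(\overline Z\cup\Fix R)$ is connected, because
$\Fix R$ has codimension at least two. Its quotient by $R$ is a manifold of
dimension at least three. By general position in this quotient, the two cores
extend to a smooth embedded arc, parametrised by $[-1,6]$, which is disjoint from
its mirror image and avoids $\overline Z$ for $\tau\in[1,4]$.

As the orientations agree, the frames $D\Psi_0$ and $D\Psi_1$ extend to a frame along
the whole arc whose first vector is the velocity of the arc. Take the map, affine
in $(h,\xi)$, which has this core and this differential along the core. Patch it
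with $\Psi_0$ and $\Psi_1$ by a partition of unity in $\tau$. We obtain a map $\Psi$
equal to $\Psi_0$ for $\tau\le3/2$ and to $\Psi_1$ for $\tau\ge7/2$. The patching does
not change the differential along the core. Hence, for small $(h,\xi)$, the map
$\Psi$ embeds a tube that is disjoint from its mirror image, and the part
$1\le\tau\le4$ of the tube misses $Z$.

The fields $X_*$ on $Z$, $\Psi_*\partial_\tau$ on the tube and
$-R_*\Psi_*\partial_\tau$ on the mirror tube agree on the overlaps. Together they
define a reversible field near $S$ satisfying \textsf{[A]} and \textsf{[B]}. It
remains to multiply it by a symmetric cut-off function equal to $1$ near $S$. \qed

\subsection{Proof of Lemma~\ref{lm:isol}}

Let $\Pi^\pm$ be the sections formed by the points $(-10+h,\pm e+\xi)$ with $(h,\xi)$
small; in particular $|\xi|\le1/2$. The only parts of $S$ entering a neighbourhood
of $p$ cross $\Pi^\pm$, and the only part leaving it is $\Gamma$. So, if $N$ is small
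enough, a trajectory in $N$ can approach $p$ only through $\Pi^+$ or $\Pi^-$. From
there on it obeys \eqref{eq:model}. It tends to $p$ if $h=0$, and it goes on to
$\{t=0\}$ along $\Gamma$ if $h>0$. The case $h<0$ does not occur, as the trajectory
would leave $N$. The mirror statements hold at $q$. The passage from $R\Pi^+$ to
$\Pi^-$ is given by \eqref{eq:global}, and the passage from $R\Pi^-$ to $\Pi^+$ by its
mirror image.

Consider a crossing of $\{t=0\}$ near $\Gamma$. Let $w^-$ and $w^+=w^-+d$ be the
values of $w$ before and after it. Either $w^-=0$, or the trajectory came from
$\Pi^\pm$. In the latter case \eqref{eq:model} gives
\[
w^-=\pm ue+u^2\xi\qquad\text{for some }u\in(0,1),
\]
so that $\zeta(w^-)$ and $\eta(w^-)$ both have the sign $\pm$. In the same way, either
$w^+=0$, or the trajectory goes on to $R\Pi^\pm$, and then $\zeta(w^+)$ and
$-\eta(w^+)$ both have the sign $\pm$. By \eqref{eq:jump} we have
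$\zeta(w^+)=\zeta(w^-)$. There are three cases for this common value.

If it is negative, then $\eta(w^-)<0<\eta(w^+)$. This contradicts $\eta(d)\le0$.

If it is positive, the trajectory reaches a point $R(-10+h,e+\xi)$, and $h>0$
because $t$ stays less than $10$. By \eqref{eq:global} it then arrives at $\Pi^-$
with $t=-10+h+|\xi|^2>-10$. So it crosses $\{t=0\}$ near $\Gamma$ again, this time
with $\zeta<0$, which we have just excluded.

If it is zero, then $w^-=w^+=0$ and the trajectory is $\Gamma$.

Finally, a trajectory with no such crossing is $p$, or $q$, or it goes once from $q$
to $p$ near $\gamma$ or $R\gamma$. In the last case \eqref{eq:global} or its mirror
image gives $h=h+|\xi|^2=0$. So the trajectory is $\Delta$ or $R\Delta$. \qed

\subsection{Proof of Lemma~\ref{lm:trap}}

We place a trap across the unstable set of $S$. The tools are standard in the
theory of isolated invariant sets \cite{WY,Co}.

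\smallskip\noindent\emph{A Lyapunov function.} Let $N^-$ be the compact set of
points whose backward orbits stay in $N$. Then $RN^-$ is the set of points whose
forward orbits stay in $N$, and $N^-\cap RN^-=S$. The compact sets $X^{-\tau}(N^-)$
decrease to $S$ as $\tau\to\infty$.

Choose a smooth $\theta:M\to[0,1]$ that vanishes near $S$ and equals $1$ on
$\partial N$. Choose $\tau_0>0$ so that $\theta=0$ on $X^{-\tau_0}(N^-)$. Put
\[
L(z)=\int_{-\tau_0}^0\exp(-\tau)\,\theta(X^\tau z)\,d\tau .
\]
This function is smooth and non-negative. It is zero near $S$ and positive on
$\partial N$. Integration by parts gives $XL=\theta+L$ on $N^-$. Fix $c>0$ with $L>c$
on $\partial N$, and put
\[
N_c=N^-\cap\{L\le c\}\subset\operatorname{int}N,\qquad \Lambda=N^-\cap\{L=c\}.
\]
The set $N_c$ is backward invariant. A forward orbit can leave it only through
$\Lambda$.

\smallskip\noindent\emph{The trap.} The compact set $\Lambda$ misses $RN^-$, and
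$XL>0$ on it. Choose an open neighbourhood $W\subset N$ of $\Lambda$ such that $XL>0$
on $W$ and $\overline W$ misses $RN^-\cup R\overline W$. Let $\Lambda'$ be a small
neighbourhood of $\Lambda$ in the hypersurface $W\cap\{L=c\}$. For small $\tau_1$, the
flow embeds $(-\tau_1,\tau_1)\times\Lambda'$ in $W$.

On this flow box take a product metric and a compactly supported smooth function
$\psi=\psi_1(\tau)\psi_2(z)$ with values in $[0,1]$. We require that $\psi_2=1$ near
$\Lambda$, that $\psi_1(0)=1$, and that $\psi_1'\ge0$ for $\tau\le0$. Let $c'\in(0,1)$
be a regular value of $\psi$, and let $T=\{\psi\ge c'\}$. (If $\Lambda$ is empty, take
$W$ and $T$ empty.) The field
\[
\tilde X=X+\kappa\,(\nabla\psi-R_*\nabla\psi)
\]
is reversible and equals $X$ near $S$. For large $\kappa$ we have
$\tilde X\psi=X\psi+\kappa|\nabla\psi|^2>0$ on $\partial T$. So $T$ is forward
invariant under $\tilde X$.

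The set $N_c$ misses $RW$. A point $(\tau,z)$ of the flow box that lies in $N_c$ has
$\tau\le0$. Its forward orbit reaches $(0,z)$ without leaving $N$, so $z\in\Lambda$.
At such a point $\tilde X=(1+\kappa\psi_1'(\tau))X$. Hence the orbits in $N_c$ are
unchanged, and are run at least as fast as before. Since $\Lambda\subset T$, the
compact set $G=N_c\cup T$ is forward invariant under $\tilde X$. By the choice of
$W$,
\begin{equation}\label{eq:G}
G\cap RG=S .
\end{equation}
In the rest of the proof, orbits are those of $\tilde X$.

\smallskip\noindent\emph{Backward orbits near $G$.} We claim that a point whose
backward orbit stays close enough to $G$ belongs to $G$.

Let $O_j$ be compact neighbourhoods decreasing to $G$. Let $G_j$ be the compact,
backward invariant set of points whose backward orbits stay in
$O_j\setminus\operatorname{int}T$. A point of $\partial T\setminus N_c$ leaves $G$ at
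once in backward time. Hence $\bigcap_jG_j\subset N_c$.

Take an open neighbourhood $N_1\subset N$ of $S$ on which $\tilde X=X$ and $L\le c$.
Take $\tau_2>0$ with $\tilde X^{-\tau_2}(N_c)\subset N_1$. For large $j$ we then have
$\tilde X^{-\tau_2}(G_j)\subset N_1$. Suppose that the backward orbit of a point
$z\notin T$ stays in $O_j$. This orbit avoids $T$, so $z\in G_j$. Therefore the whole
backward orbit of $\tilde X^{-\tau_2}(z)$ lies in $N_1$. It follows that
$\tilde X^{-\tau_2}(z)\in N_c$, and so $z\in G$.

\smallskip\noindent\emph{Pseudo-orbits.} Let $O$ be a compact neighbourhood of $G$,
small enough for the claim to apply. Suppose that for some $\delta_j\to0$ there are
$\delta_j$-pseudo-orbits of $\tilde X^1$ which start $\delta_j$-close to $G$ and leave
$O$. Let $z_j$ be the last point before the first exit. Passing to a subsequence,
$z_j\to z$ with $\tilde X^1(z)\notin\operatorname{int}O$.

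If the number of steps before $z_j$ is bounded, then $z\in G$ by forward invariance.
Otherwise all backward iterates of $z$ lie in $O$. For $O$ small the whole backward
orbit of $z$ is then close to $G$, again by forward invariance of $G$, and so $z\in G$
by the claim. In both cases $\tilde X^1(z)\in G$, a contradiction.

Thus sufficiently fine pseudo-orbits that start near $S$ stay near $G$. By
reversibility, those that end near $S$ stay near $RG$. The lemma now follows from
\eqref{eq:G}. \qed

\subsection{Proof of Lemma~\ref{lm:map}}
\label{ss:map}

(a) The quadratic form of $A$ is $\zeta^2-\zeta\eta+2\eta^2+2|y|^2$, which is positive.
So $|w|$ does not increase along \eqref{eq:model} for $t\le7$. The unit-time orbit
segments under consideration therefore stay in the cylinder where $X=X_*$. Put
$m_0=\rho D/2$. For $|w|\le3r/2$ and small $\varepsilon$,
\[
H_0(t,w)=(t,\ w+m_0(t)),\qquad RH_0^{-1}R(t,w)=(t,\ w-\sigma m_0(-t)).
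\]
This gives \eqref{eq:f}, where $\omega(t)$ is the integral of $\beta$ along the orbit
segment and
\[
m(t)=m_0(t)-\sigma m_0(-t-1).
\]
The function $m$ is supported in $[-2,1]$, and $m(t-1)=-\sigma m(-t)$. Since $D$ is
$1$-periodic and $\sigma D(-t)=-D(t)$, we have
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}m(t+j)=\tfrac12D(t)-\tfrac12\sigma D(-t)=D(t).
\end{equation}
Iterating the axis $w=0$, we find that $W^u(p)$ contains the graph of
$a(t)=\sum_{j\ge1}m(t-j)$. Then $-\sigma a(-t)=\sum_{j\ge0}m(t+j)$, and
\eqref{eq:split} follows from \eqref{eq:sum}.

(b) Let $N$ be given by Lemma~\ref{lm:isol}. Let $N'$ be a much smaller compact
neighbourhood of $S$, independent of $\varepsilon$. Consider a full orbit of $f$ in
$N'$. Away from the part $|t|\le7$ of the cylinder, its consecutive points are joined
by orbit segments of $X$. During one passage through that part, $t$ is constant
modulo $1$, say $t\equiv t_*$, and by \eqref{eq:sum} the total change of $w$ is
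$D(t_*)$.

The vector $D(t_*)$ satisfies \eqref{eq:jump}. Making the whole change at $t=0$, we
obtain a broken trajectory, and it lies in $N$ if $N'$ is small enough. By
Lemma~\ref{lm:isol} it is a true orbit in $S$. If it is $\Gamma$, then $D(t_*)=0$, so
$t_*\in\Z$ and we have the orbit of $x$. Thus every full orbit of $f$ in $N'$ lies in
$S_f$.

Let $\delta_0$ be given by \textsf{[C]} for the neighbourhood $N'$. Take
$\varepsilon$ so small that $f$ is $\delta_0/2$-close to $X^1$, and that $S_f$ lies in
$N'$ and within $\delta_0/2$ of $S$. Consider $\delta_j$-pseudo-orbits of $f$ with ends
$\delta_j$-close to $S_f$, where $\delta_j\to0$. For large $j$ they lie in $N'$. Extend
them in both directions by half-orbits in $S_f$; the errors still tend to zero. Any
limit of points of these pseudo-orbits then has its full orbit in $N'$, and so
belongs to $S_f$. This is chain-convexity. \qed

\section{Proofs of Lemmas~\ref{lm:cones},~\ref{lm:rounds} and~\ref{lm:sign}}
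\label{se:local}

\subsection{Proof of Lemma~\ref{lm:cones}}

A point of type $0$ has a backward iterate in the local unstable manifold of $p_g$,
which is part of the graph of $a_g$. The subsequent iterates stay on the graph as
long as they are in $B$. So $v=0$ at such a point.

Let $\delta$ be the $C^1$ distance between $g$ and $f$ on $B$. Suppose that $z=(t,w)$
and $g(z)$ lie in $B$, and put $z_0=(t,a_g(t))$. By \eqref{eq:f} and the mean value
theorem,
\[
g(z)-g(z_0)=\bigl(0,\ \exp(-\omega(t)A)\,v(z)\bigr)+O(\delta|v(z)|).
\]
The point $g(z_0)$ lies on the graph, and the functions $a_g$ are uniformly
Lipschitz. Hence
\begin{equation}\label{eq:v}
v(g(z))=\exp(-\omega(t)A)\,v(z)+O(\delta|v(z)|),
\end{equation}
with a constant independent of $g$ and $z$.

Write $v(z)=se+\xi$ with $\xi\in E$, and suppose that $s\ne0$ and that the slope
$\ell=|\xi|/|s|$ is at most $\alpha$. For small $\delta$, formula \eqref{eq:v} shows
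that $s$ keeps its sign at the next step, and that the new slope satisfies
\[
\bar\ell\le\exp(-\omega(t))\,\ell+C\delta ,
\]
where $C$ is a fixed constant.

If $V^\pm$ are small and $g$ is close to $f$, then $\pm s>0$ and $\ell\le\alpha/2$ on
$V^\pm$. As long as $t\le-9.9$ we have $\omega=1$, so the bound $\ell\le\alpha/2$
persists provided $C\delta\le\alpha/4$. Once $t>-9.9$, the coordinate $t$ grows by at
least a fixed positive amount at each step. The orbit then makes at most $l_0$
further steps in $B$, with $l_0$ independent of $g$. If $l_0C\delta\le\alpha/2$, the
slope never exceeds $\alpha$. \qed

\subsection{Proof of Lemma~\ref{lm:rounds}}

Fix a closed ball $Q$ about $q$ of radius $r/100$, and let $O$ be a small
neighbourhood of $S_f$. By chain-convexity there is an open neighbourhood $O'$ of
$S_f$ such that every orbit segment of a nearby system with ends in $O'$ lies in $O$.
For flows we apply \textsf{[C]} to the integer-time points of the segment and use the
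invariance of $S$. Homoclinic orbits of $q_g$ also lie in $O$, since $q_g\in O'$.

If $O$ is small and the system is close enough to the model, continuity on bounded
time intervals gives the following description of the orbits in $O$.
\begin{enumerate}
\item A visit to $\Pi$ takes place near $x$. After it, the orbit follows that of $x$
into $Q$ and stays in $RB$ on the way.
\item The orbit can leave $Q$ only near a point where an orbit in $S_f$ does so, that
is, near $\Delta$ or $R\Delta$. In bounded time it then follows this connection into
$RQ$, without meeting $\Pi$.
\item Along $\Delta$ it stays in $RB$ until it has passed $RI^+$, and it stays in $B$
from $I^-$ on. Along $R\Delta$ the same holds with the signs exchanged.
\item The orbit can leave $RQ$ only near the orbit of $x$. It follows this orbit
within $B$ up to its next visit to $\Pi$.
\end{enumerate}
The flow of $X$ takes time $\log5>1$ to cross $I^\pm$. So an orbit of $g$ that follows
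$\Delta$ has points in $RV^+$ and in $V^-$, and one that follows $R\Delta$ has points
in $RV^-$ and in $V^+$. For flows this holds whichever point of the flow line is taken
as the origin of time.

(a) Between the visits $z$ and $z'$ the orbit goes once through steps 1--4. Suppose
that it follows $\Delta$. Then $z'$ has type $-$. The forward iterates of $z$ stay in
$RB$ until they reach $RV^+$. Since $g^{-j}(Rz)=Rg^j(z)$, the point $Rz$ has type $+$.
If the orbit follows $R\Delta$, both signs are reversed.

(b) The model is linear and hyperbolic on $Q$, so $q_g$ is the only orbit of a nearby
system that stays in $Q$ for all time. A homoclinic orbit must therefore leave $Q$.
Each time it does so it must come back, and so it goes through steps 2--4 and visits
$\Pi$. Let $z$ be the point of its last visit to $\Pi$. Then $z$ has type $+$ or $-$.
After this visit the orbit enters $Q$, never leaves it, and tends to $q_g$. Hence $Rz$
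has type $0$. \qed

\subsection{Proof of Lemma~\ref{lm:sign}}

Let $z=(t,w)$, and put $D_g(t)=a_g(t)-\sigma a_g(-t)$, so that $D_g(0)=\mu(g)$. Since
$v(z)=w-a_g(t)$ and $v(Rz)=\sigma w-a_g(-t)$, we have
\[
\sigma v(Rz)-v(z)=D_g(t).
\]
Write $v(z)=se+\xi$ and $v(Rz)=s'e+\xi'$, with $|\xi|\le\alpha|s|$ and
$|\xi'|\le\alpha|s'|$. Put $u=|s|+|s'|>0$. As $e=(1,1,0)$ and $\sigma e=(1,-1,0)$,
\begin{equation}\label{eq:pass}
\bigl|D_g(t)-(s'-s,\ -s-s',\ 0)\bigr|\le\alpha u .
\end{equation}

We claim that $|D_g(t)-\mu(g)|\le3\alpha u$. For flows this is trivial, since $t=0$.
For maps, put $c=2\pi\varepsilon$, so that $D'(0)=ce_y$. By \eqref{eq:split} and the
choice of $t_0$, a nearby map satisfies $|D_g'-ce_y|\le c/2$ on $[-t_0,t_0]$. The
$y_1$-component of $D_g(0)\in F$ is zero. So the $y_1$-component of $D_g(t)$ is at
least $c|t|/2$ in absolute value, and \eqref{eq:pass} gives $c|t|/2\le\alpha u$.
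Therefore $|D_g(t)-D_g(0)|\le3c|t|/2\le3\alpha u$, as claimed.

In both cases we conclude that
\begin{equation}\label{eq:final}
\bigl|\mu(g)-(s'-s,\ -s-s',\ 0)\bigr|\le4\alpha u<u .
\end{equation}
Since $\mu(g)\in F$, we have $\zeta(\mu(g))=0$. The first component of
\eqref{eq:final} then gives $|s'-s|<|s|+|s'|$. So $s$ and $s'$ are non-zero and have
the same sign, and $|s+s'|=u$. The second component now reads
$|\eta(\mu(g))+s+s'|<|s+s'|$. Hence $\eta(\mu(g))$ is non-zero, and its sign is opposite
to that of $s$ and $s'$. \qed

\end{document}
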